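# Uniqueness and nondegeneracy for the defocusing Gross–Pitaevskii–Poisson equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the positive solutions of $-\Delta u+\lambda u+u^3=(I_\alpha*u^2)u$ in $\mathbb R^3$ for $1\le\alpha<3$, which includes the Newtonian case $\alpha=2$. Up to translations there is exactly one for each frequency $\lambda>0$ and for each admissible mass. It is nondegenerate and minimises the energy at its mass. The mass is an analytic function of $\lambda$ with positive derivative. The range $\alpha\ge1$ is optimal for uniqueness at fixed mass. We also find the exact threshold asymptotics for $\alpha=1$. For $\alpha<1$ we show that the two mountain-pass solutions of Molle, Moroz and Riey coincide at large mass.

## 1. Introduction

Let $I_\alpha(x)=A_\alpha|x|^{\alpha-3}$, $0<\alpha<3$, be the Riesz kernel, and write $D(f,g)=\int(I_\alpha*f)g\,dx$. We study

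$$-\Delta u+\lambda u+|u|^2u=(I_\alpha*|u|^2)u,\qquad u\in H^1(\mathbb R^3).\tag{1.1}$$

A *positive solution* is a solution with $u\ge0$ and $u\ne0$. Put

$$F(u)=\tfrac12\|\nabla u\|_2^2+\tfrac14\|u\|_4^4-\tfrac14D(|u|^2,|u|^2),\qquad m_\rho=\inf_{\|u\|_2=\rho}F(u).$$

A *ground state* at frequency $\lambda$ minimises $F_\lambda=F+\frac\lambda2\|\cdot\|_2^2$ among the nonzero solutions of (1.1).

### Known results

Liu and Moroz [LM] constructed a positive ground state for every $\lambda>0$. They described uniqueness and nondegeneracy as a very difficult open problem.

Molle, Moroz and Riey [MMR, Theorems 2.7, 2.13, 2.14] proved that $m_\rho$ is attained for all $\rho>0$ if $\alpha>1$, and exactly for $\rho$ above a threshold $\rho_*$ if $\alpha=1$. For $\alpha<1$ and large $\rho$ they found a minimiser and two mountain-pass solutions of positive energy, called types I and II. They also identified the Choquard and Thomas–Fermi limits. They left open:

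- uniqueness;
- the true orders in the bounds $(\rho-\rho_*)^3\lesssim|m_\rho|\lesssim\rho-\rho_*$ and $(\rho-\rho_*)^3\lesssim\lambda_\rho\lesssim(\rho-\rho_*)^{2/3}$ for $\alpha=1$;
- whether types I and II coincide, and whether they are ground states.

More is known without the cubic term, that is, for the Choquard equation

$$-\Delta Q+Q=(I_\alpha*Q^2)Q.\tag{1.2}$$

For $\alpha=2$ its positive solution is unique up to translations (Lieb [Li], Ma–Zhao [MZ]) and nondegenerate (Lenzmann [Le], Wei–Winter [WW]). Fan, Li and Zhang [FLZ] recently proved uniqueness and nondegeneracy for all $0<\alpha<3$, and Xia, Zhang and Zhang [XZZ] did so for $2\le\alpha<3$.

These results reach (1.1) only by perturbation, as $\lambda\to0$. The proofs in [FLZ, XZZ] use that the potential $I_\alpha*Q^2$ is radially decreasing, whereas the potential in (1.1) is a difference of two decreasing functions.

### New results

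Let $Q$ be the positive radial solution of (1.2). Set $\rho_*=\|Q\|_2$ if $\alpha=1$, and $\rho_*=0$ if $\alpha>1$.

**Theorem 1.** *Let $1\le\alpha<3$.*

*(a) For every $\lambda>0$, equation (1.1) has exactly one positive solution up to translations. Its radial representative $u_\lambda$ is strictly decreasing.*

*(b) The operator*
$$h\mapsto(-\Delta+\lambda+3u_\lambda^2-I_\alpha*u_\lambda^2)h-2u_\lambda\,I_\alpha*(u_\lambda h)$$
*has Morse index one, and its kernel is spanned by $\partial_1u_\lambda,\partial_2u_\lambda,\partial_3u_\lambda$.*

*(c) The map $\lambda\mapsto u_\lambda\in H^1$ is real analytic, and $\frac{d}{d\lambda}\|u_\lambda\|_2^2>0$ for all $\lambda>0$. The range of $\lambda\mapsto\|u_\lambda\|_2$ is $(\rho_*,\infty)$.*

*(d) For each $\rho>\rho_*$ there is, up to translations, exactly one pair $(\lambda,u)$ with $\lambda\in\mathbb R$, $u$ a positive solution of (1.1), and $\|u\|_2=\rho$. There is none for $\rho\le\rho_*$. Call this frequency $\lambda_\rho$. The minimisers for $m_\rho$, and also the ground states at frequency $\lambda_\rho$, are exactly the functions $e^{i\theta}u_{\lambda_\rho}(\cdot-y)$. Both $\lambda_\rho$ and $m_\rho$ are analytic on $(\rho_*,\infty)$, and $dm_\rho/d\rho=-\rho\lambda_\rho$.*

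The uniqueness in (d) fails for every $\alpha<1$, by [MMR, Theorem 2.14].

**Theorem 2.** *Let $1\le\alpha<3$ and $B=\|Q\|_4^4$. For small $\lambda$,*
$$\|u_\lambda\|_2^2=\lambda^{\frac{\alpha-1}2}\Big(\|Q\|_2^2+\tfrac{1+2\alpha}4B\lambda^{\alpha/2}+O(\lambda^\alpha)\Big),$$
*and the bracket is a convergent power series in $\lambda^{\alpha/2}$. If $\alpha=1$, then as $\rho\downarrow\rho_*$,*
$$\lambda_\rho=\frac{16(\rho^2-\rho_*^2)^2}{9B^2}\big(1+O(\rho-\rho_*)\big),\qquad m_\rho=-\frac{8(\rho^2-\rho_*^2)^3}{27B^2}\big(1+O(\rho-\rho_*)\big).$$

**Theorem 3.** *Let $0<\alpha<1$ and let $\rho$ be sufficiently large. Up to translations there is exactly one pair $(\lambda,u)$ with $u$ a positive solution of (1.1), $\|u\|_2=\rho$ and $F(u)\ge0$. This $u$ is a ground state at its frequency. In particular, the solutions of types I and II coincide.*

Only Theorem 3 relies on [FLZ]. We do not settle uniqueness at every frequency when $\alpha<1$.

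### Method

The main step is Proposition 7: for $\alpha\ge1$, the Hessian at *every* positive solution is positive on radial mass-preserving perturbations. We bound the nonlocal term by an inequality inspired by the height-function convexity of Delgadino, Yan and Yao [DYY]. This leaves a one-dimensional quadratic form with a sign-changing potential. We prove its positivity using new pointwise inequalities for $-ru'/u$ (Lemma 5). Uniqueness then follows by continuation in the parameters, a strategy used in [FL] and [FLZ].

## 2. Preliminaries

Let $u\in H^1\setminus\{0\}$ solve (1.1). Since $I_\alpha\in L^1+L^\infty$, we have $I_\alpha*|u|^2\in L^3+L^\infty$, and hence $u\in H^2$. So the Pohozaev identity holds, and it forces $\lambda>0$ [MMR, Propositions 3.3, 3.4].

We work with the family

$$-a\Delta u+u+\varepsilon u^3=Vu,\qquad V=I_\alpha*n,\quad n=u^2,\qquad a>0,\ \varepsilon\ge0.\tag{2.1}$$

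The function $\lambda^{(2+\alpha)/4}u(\sqrt\lambda\,x)$ solves (1.1) if and only if $u$ solves (2.1) with $a=1$ and $\varepsilon=\lambda^{\alpha/2}$. The coefficient $a$ can always be scaled out. **We take $a=1$ unless stated otherwise.**

The Nehari and Pohozaev identities give

$$a\|\nabla u\|_2^2+\|u\|_2^2+\varepsilon\|u\|_4^4=D(n,n),\qquad(3-\alpha)\|u\|_2^2=(1+\alpha)a\|\nabla u\|_2^2+\alpha\varepsilon\|u\|_4^4.\tag{2.2}$$

**Lemma 4.** *Let $0<\alpha<3$. A positive solution of (2.1) is a strictly positive Schwartz function. After a translation it is radial, with $u'(r)<0$ and $V'(r)<0$ for $r>0$.*

*Proof.* If $u\in H^k$ with $k\ge2$, then $V\in H^k+W^{k,\infty}$, so $u\in H^{k+2}$. Thus $u$ and $V$ are smooth with bounded derivatives, and both vanish at infinity. The maximum principle gives $u>0$ and exponential decay. The derivatives of $u$ decay exponentially by interpolation.

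We use moving planes. Let $u_s,V_s$ be the reflections of $u,V$ in $\{x_1=s\}$. Put $\Sigma=\{x_1>s\}$, $w=(u-u_s)_+1_\Sigma$ and $S=\{w>0\}$. For $x,y\in\Sigma$, with $y^s$ the reflection of $y$, we have
$$0<I_\alpha(x-y)-I_\alpha(x-y^s)\le I_\alpha(x-y).$$
Hence $V-V_s\le2I_\alpha*(uw)$ in $\Sigma$. Test the equation for $u-u_s$ with $w$. The cubic term has a favourable sign, so the Hardy–Littlewood–Sobolev (HLS) and Sobolev inequalities give

$$\|w\|_{H^1}^2\le\int Vw^2+2D(uw,uw)\le\Big(\tfrac12+C\|(V-\tfrac12)_+\|_{L^{3/2}(S)}+C\|u\|^2_{L^{12/(3+\alpha)}(S)}\Big)\|w\|_{H^1}^2.\tag{2.3}$$

So $w=0$ for large $s$. Let $s_0$ be minimal such that $w=0$ for all $s\ge s_0$. It is finite because $u$ decays.

For $s\ge s_0$, the function $d=u_s-u\ge0$ satisfies $-\Delta d+Cd\ge0$ in $\Sigma$. So $d\equiv0$ or $d>0$. If $d>0$ at $s_0$, then $1_S\to0$ a.e. as $s\to s_0$, and (2.3) contradicts minimality. Hence $u=u_{s_0}$.

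A decaying positive function cannot have two parallel symmetry planes, so Hopf's lemma gives $\partial_1u<0$ for $x_1>s_0$. This holds in every direction. Therefore $u$ is radial about its maximum point, which we take as the origin, and $u'<0$. Finally, for $x_1>0$,
$$\partial_1V(x)=\int_{y_1>0}\big[I_\alpha(x-y)-I_\alpha(x-y^0)\big]\partial_1n(y)\,dy<0.\qquad\square$$

For $h=uf\in C_c^\infty$ we have the ground-state representation

$$\int a|\nabla h|^2+(1+\varepsilon n-V)h^2=a\int n|\nabla f|^2\ge0.\tag{2.4}$$

The linearised operator is
$$Lh=(-\Delta+1+3\varepsilon n-V)h-2u\,I_\alpha*(uh).$$
It differs from $1-\Delta$ by a compact operator $H^1\to H^{-1}$, so its essential spectrum is $[1,\infty)$. By (2.2) and by differentiating the scaling,

$$\langle Lu,u\rangle=-2\|u\|_{H^1}^2<0,\qquad L\big(x\cdot\nabla u+\tfrac{2+\alpha}2u\big)=-2u+\alpha\varepsilon u^3.\tag{2.5}$$

## 3. Pointwise inequalities

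Fix a positive radial solution of (2.1). Let $t=\log r$, and let a dot denote $d/dt=r\,d/dr$. Define

$$P=-\frac{ru'}u,\quad K=P-1,\quad W=\sqrt{\varepsilon/2}\;ru,\quad G=-r^3V',\quad J=\frac1r\int_0^r\big(-s^3V'(s)\big)\,ds.$$

Then $P,G,J>0$ and $W\ge0$. Also $P\to0$ as $t\to-\infty$. The definitions and (2.1) give

$$\dot P=P^2-P+r^2(V-1)-2W^2,\qquad\dot W=-KW,\qquad\dot J=G-J.\tag{3.1}$$

Differentiating the first equation and eliminating $r^2(V-1)$, we obtain

$$\ddot P=(1+2P)\dot P+2P(1-P)+4W^2P-G.\tag{3.2}$$

**Lemma 5.** *The following hold.*

*(i) $\dot P\ge K-2W^2$ everywhere.*

*(ii) $\dot P+1+2WP>0$ everywhere.*

*(iii) $\dot P+J+2-2WK>0$ wherever $P>1$.*

*Consequently,*
$$(2P-1)\dot P+3P-1+PJ>0\qquad\text{wherever }P>1.\tag{3.3}$$

*Proof.* (i) Let $v=ru$, so that $v''=(1+\varepsilon n-V)v$. By (3.1),
$$u^2(\dot P-K+2W^2)=v'^2+(V-1)v^2=:H.$$
Clearly $H\ge0$ where $V\ge1$. On the half-line $\{V<1\}$, the function $v$ is positive, convex and tends to $0$, so $v'<0$. There $H'=2\varepsilon nvv'+V'v^2<0$. Since $H\to0$ at infinity, $H>0$ on this half-line.

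(ii) Let $Z=\dot P+1+2WP$. By (3.1) and (3.2),
$$\dot Z=(1+2P+2W)Z-\big(1+2W+2P^2+6WP^2+G\big).$$
If $Z\le0$ at some time, then $Z<0$ at all later times. Then $\dot P<-1$ at all later times, contradicting $P>0$.

(iii) Now let $Z=\dot P+J+2-2WK$. Each component of $\{P>1\}$ has a finite left endpoint. At that endpoint $K=0$ and $\dot P\ge0$, so $Z>0$. It therefore suffices to prove $\dot Z>0$ at every point where $Z=0$ and $K>0$.

The terms containing $G$ cancel in $\dot Z$:
$$\dot Z=(1+2P-2W)\dot P-2PK+4W^2P+2WK^2-J.$$
Where $Z=0$ we have $-J=\dot P+2-2WK$, so
$$\tfrac12\dot Z=(2+K-W)\dot P-K-K^2+2W^2(1+K)+WK^2-WK+1.$$

Suppose $W\ge K+2$. Using $\dot P=2WK-2-J\le2WK$, we get
$$\tfrac12\dot Z\ge(3W-1)(K+K^2)+2W^2+1>0.$$

Suppose $W<K+2$. Using (i), we get
$$\tfrac12\dot Z\ge1+K+WK^2-2WK+2W^3-2W^2.$$
The right side equals
$$(1+2W^3-3W^2)+(W^2+K+WK^2-3WK)+WK.$$
Both brackets are nonnegative by the arithmetic–geometric mean inequality for three terms. So the sum is positive if $W>0$. If $W=0$ it equals $1+K>0$. This proves (iii).

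Finally, (3.3) is $P$ times (iii) plus $K$ times (ii). $\square$

## 4. An inequality for the Riesz energy

For radial $\chi$ put $T\chi=\operatorname{div}(x\chi)=r\chi'+3\chi$.

**Lemma 6.** *For every radial $\chi\in C_c^\infty(\mathbb R^3\setminus\{0\})$,*
$$\frac1{4\pi}D(T\chi,T\chi)\le\int_0^\infty\frac{\chi'^2}{|n'|}\,r\,(G-\alpha J)\,dr.$$

*Proof.* For a radial Schwartz function $f$, set
$$g_f=-(I_\alpha*f)',\qquad S_f(r)=r^4g_f(r)-\alpha\int_0^rs^3g_f(s)\,ds.$$
Thus $S_n=r(G-\alpha J)$.

By homogeneity, $I_\alpha*Tf=(r\partial_r+3-\alpha)(I_\alpha*f)$. Hence $-r^3(I_\alpha*Tf)'=S_f'$. For radial $\chi_1,\chi_2\in C_c^\infty(\mathbb R^3)$, two integrations by parts give

$$\frac1{4\pi}D(T\chi_1,T\chi_2)=\int_0^\infty\chi_1S_{\chi_2}'\,dr=-\int_0^\infty\chi_1'S_{\chi_2}\,dr.\tag{4.1}$$

Writing $I_\alpha*\partial_1f$ in polar coordinates gives $g_f(r)=\int_0^\infty k(r,R)(-f'(R))\,dR$. Here, with $d=(r^2+R^2-2rRz)^{1/2}$ and $r\neq R$,
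$$k(r,R)=2\pi A_\alpha R^2\int_{-1}^1z\,d^{\alpha-3}\,dz=\pi(3-\alpha)A_\alpha\,rR^3\int_{-1}^1(1-z^2)\,d^{\alpha-5}\,dz.$$
The kernel $k$ is positive and locally integrable. Therefore
$$S_f(r)=\int_0^\infty\Gamma(r,R)(-f'(R))\,dR,\qquad\Gamma(r,R)=r^4k(r,R)-\alpha\int_0^rs^3k(s,R)\,ds.$$

The right side of (4.1) is now $\iint\Gamma(r,R)\chi_1'(r)\chi_2'(R)\,dr\,dR$. The left side is symmetric, and $\chi_1',\chi_2'$ may be arbitrary elements of $C_c^\infty(0,\infty)$. So $\Gamma$ is symmetric almost everywhere.

On $0<r<R$ the ratio $d/r$ decreases in $r$. By the second formula for $k$, the function $r^{4-\alpha}k(r,R)$ therefore increases there. Hence, for $r<R$,
$$\alpha\int_0^rs^3k(s,R)\,ds\le r^{4-\alpha}k(r,R)\int_0^r\alpha s^{\alpha-1}ds=r^4k(r,R).$$
So $\Gamma\ge0$ for $r<R$, and by symmetry $\Gamma\ge0$ almost everywhere.

Write $\chi'=n'\psi$. Using $2\psi(r)\psi(R)\le\psi(r)^2+\psi(R)^2$, we conclude that
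$$\iint\Gamma\,\chi'(r)\chi'(R)\le\iint\Gamma\,|n'(r)|\,|n'(R)|\,\psi(r)^2=\int_0^\infty\frac{\chi'^2}{|n'|}S_n\,dr.\qquad\square$$

## 5. Positivity of the Hessian

**Proposition 7.** *Let $1\le\alpha<3$ and $\varepsilon\ge0$, and let $u$ be a positive radial solution of (2.1). If $h\in H^1_{\rm rad}\setminus\{0\}$ and $\int uh=0$, then $\langle Lh,h\rangle\ge0$. Equality is possible only if $(\alpha,\varepsilon)=(1,0)$ and $h$ is a multiple of $x\cdot\nabla u+\frac32u$.*

*Proof.* Put $f=h/u$ and
$$\chi(r)=\frac2{r^3}\int_0^rs^2uh\,ds,\qquad\phi=\frac\chi n,\qquad Y=\frac{\dot\phi}{2P},\qquad\psi=\phi-Y.$$
Since $\dot n=-2Pn$, we have

$$T\chi=2uh,\qquad\chi'=n'\psi,\qquad f=\tfrac12\dot\phi+(\tfrac32-P)\phi=\tfrac32\phi-P\psi.\tag{5.1}$$

In Steps 1–3 we assume $h\in C_c^\infty(\mathbb R^3\setminus\{0\})$. As $\int uh=0$, all these functions then lie in $C_c^\infty(0,\infty)$. Let $d\mu=n\,dr=rn\,dt$. For compactly supported Lipschitz functions $Z$ of $t$,

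$$\int\big(\dot Z+(1-2P)Z\big)\,d\mu=0.\tag{5.2}$$

*Step 1: reduction to a local form.* Note that $\int r^2(T\chi)^2dr=\int r^4\chi'^2dr$. By (2.4),
$$\frac{\langle Lh,h\rangle}{4\pi}=\int\dot f^2d\mu+\frac\varepsilon2\int r^4\chi'^2dr-\frac1{8\pi}D(T\chi,T\chi).$$
The middle term equals $\int4W^2P^2\psi^2d\mu$. Put $E=G-4W^2P$. Lemma 6 gives
$$\frac{\langle Lh,h\rangle}{4\pi}\ge\int\big(\dot f^2-EP\psi^2+\alpha JP\psi^2\big)d\mu.$$

Next, $P\psi^2=PY^2+P\phi^2-\phi\dot\phi$. Applying (5.2) with $Z=J\phi^2$ gives
$$\int J(P\phi^2-\phi\dot\phi)\,d\mu=\tfrac12\int G\phi^2d\mu.$$
With $U=\frac12\phi^2-P\psi^2$, we therefore have

$$\frac{\langle Lh,h\rangle}{4\pi}\ge\int\Big[\dot f^2+EU+\alpha JPY^2+\big(\tfrac{\alpha-1}2G+2W^2P\big)\phi^2\Big]d\mu.\tag{5.3}$$

*Step 2: an identity.* Put $X=\dot Y+(1-2P)Y=Y-\dot\psi$. We claim that

$$\int(\dot f^2+EU)\,d\mu=\int P^2\big[X^2+(4-2P)Y^2\big]d\mu.\tag{5.4}$$

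By (3.2), $E=-\ddot P+(1+2P)\dot P+2P(1-P)$. So (5.2) with $Z=\dot PU$ gives
$$\int EU\,d\mu=\int\big[\dot P(\dot U+2U)+2P(1-P)U\big]d\mu.$$
We have
$$\dot f=P(X+2Y)-\dot P\psi,\qquad\dot U=2PY\phi-\dot P\psi^2-2P\psi(Y-X).$$
On substitution the terms in $\dot P^2$ cancel. The left side of (5.4) becomes the $\mu$-integral of
$$P^2(X+2Y)^2+4P\dot PY^2+(1-2P)\dot P\phi^2+P(1-P)(\phi^2-2P\psi^2).$$
With $Z=2P^2Y^2+P(1-P)\phi^2$, this expression equals
$$P^2\big[X^2+(4-2P)Y^2\big]+\dot Z+(1-2P)Z.$$
Now (5.2) proves (5.4).

*Step 3: completing the square.* Let $\Theta=P(P-1)_+$, which is locally Lipschitz. By (5.2) with $Z=\Theta Y^2$,
$$0=\int\big[2\Theta XY+(\dot\Theta+(2P-1)\Theta)Y^2\big]d\mu.$$
Insert (5.4) into (5.3) and add this identity. The terms in $X$ and $Y$ combine, almost everywhere, into $(PX+(P-1)_+Y)^2+\omega Y^2$, where
$$\omega=\begin{cases}2P^2(2-P)+\alpha PJ,&P\le1,\\(2P-1)\dot P+3P-1+\alpha PJ,&P>1.\end{cases}$$
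Since $\alpha\ge1$, inequality (3.3) shows that $\omega>0$ everywhere. We obtain

$$\frac{\langle Lh,h\rangle}{4\pi}\ge\int\Big[\omega Y^2+\big(\tfrac{\alpha-1}2G+2W^2P\big)\phi^2\Big]d\mu,\tag{5.5}$$

and the integrand is nonnegative.

*Step 4: general $h$.* Radial functions in $C_c^\infty(\mathbb R^3\setminus\{0\})$ that are orthogonal to $u$ are dense in $\{h\in H^1_{\rm rad}:\int uh=0\}$. Convergence in $H^1_{\rm rad}$ implies pointwise convergence of $f$ and $\phi$ on $(0,\infty)$, and hence of $Y$ by (5.1). Fatou's lemma extends (5.5) to all such $h$.

If the right side of (5.5) vanishes, then $\phi$ is constant. By (5.1), $h=\phi\,(x\cdot\nabla u+\frac32u)$. Unless $(\alpha,\varepsilon)=(1,0)$, the coefficient of $\phi^2$ is positive, and this forces $h=0$. $\square$

**Corollary 8.** *Under the same assumptions, $L$ has Morse index one and $\ker L=\operatorname{span}\{\partial_1u,\partial_2u,\partial_3u\}$.*

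*Proof.* By Proposition 7 and (2.5), the radial Morse index is one.

Suppose $Lh=0$ with $h\ne0$ radial. Choose $c$ so that $h-cu\perp u$. Then
$$0\le\langle L(h-cu),h-cu\rangle=c^2\langle Lu,u\rangle.$$
So $c=0$, and $h$ gives equality in Proposition 7. Hence $(\alpha,\varepsilon)=(1,0)$ and $h$ is a multiple of $x\cdot\nabla u+\frac32u$. But $L$ maps this function to $-2u$, by (2.5). So the radial kernel is trivial.

Next restrict $L$ to functions odd in $x_1$, viewed on $\{x_1>0\}$. The nonlocal term then has the positive kernel $I_\alpha(x-y)-I_\alpha(x-y^0)$. Replacing a sign-changing $h$ by $|h|$ therefore strictly lowers the quadratic form. So every eigenfunction for the lowest eigenvalue has one sign, and it cannot be orthogonal to the positive zero mode $-\partial_1u$. The lowest eigenvalue is thus $0$, and it is simple. The same holds for every reflection $\sigma$ fixing the origin.

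Let $h$ be an eigenfunction of $L$ with eigenvalue $\le0$, orthogonal to all $\partial_iu$. By the previous paragraph, $h-h\circ\sigma=0$ for every $\sigma$. So $h$ is radial, which completes the proof. $\square$

## 6. Compactness and uniqueness

**Lemma 9.** *Let $(\alpha,\varepsilon)$ range over a compact subset of $(0,3)\times[0,\infty)$, and let $0<a\le1$. Then the positive solutions of (2.1) are uniformly bounded in $L^2$.*

*Proof.* We take $u$ radial. All constants depend only on the compact set.

Apply (2.4) to $h=\zeta(x/R)$, with a fixed nonzero $\zeta\in C_c^\infty(B_1)$. Since $V$ decreases, this gives the first of the inequalities
$$V(R)\le1+CR^{-2}+CR^{-3}\int_{B_R}n,\qquad V(R)\ge A_\alpha(2R)^{\alpha-3}\int_{B_R}n.$$
The second follows from the definition of $V$. Hence $V(R)\le1+CR^{-2}+CR^{-\alpha}V(R)$. With $\delta=(3-\alpha)/16$, there is therefore a uniform $R_1$ such that

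$$V(R)\le1+\delta,\qquad\int_{B_R}n\le CR^{3-\alpha}\qquad(R\ge R_1).\tag{6.1}$$

Let $v=ru$. Since $u$ decreases, $v(R_1)\le C$. By the mean value theorem applied to $v^2$, we can fix $R\in(R_1,R_1+1)$ with $b:=-av(R)v'(R)\le C$. It remains to bound $N=\int_R^\infty v^2dr$.

Multiplying $av''=(1+\varepsilon n-V)v$ by $v$ gives

$$0\le\int_R^\infty(av'^2+\varepsilon nv^2)\,dr=b+\int_R^\infty(V-1)v^2dr.\tag{6.2}$$

Together with (6.1), this yields $\int_{6R}^\infty Vv^2dr\ge N-C$.

The function $H=av'^2+(V-1-\frac\varepsilon2n)v^2$ satisfies $H'=V'v^2+\varepsilon nv^2/r$. Multiply by $r-R$, integrate, and use (6.2) and (6.1):

$$\int_R^\infty(r-R)|V'|v^2dr\le\int_R^\infty(H+\varepsilon nv^2)\,dr\le b+2\int_R^\infty(V-1)v^2dr\le C+2\delta N.\tag{6.3}$$

For a lower bound, let $\Pi$ be the nearest-point projection onto $\overline B_R$, and put $\xi(x)=x-\Pi x$. Symmetrising in $x$ and $y$ gives
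$$4\pi\int_R^\infty(r-R)|V'|v^2dr=-\int n\,\xi\cdot\nabla V=\frac{3-\alpha}2\iint I_\alpha(x-y)n(x)n(y)\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^2}.$$
To justify this, replace $|x|^2$ by $|x|^2+\eta$ in the kernel and let $\eta\downarrow0$.

The quotient is at least $1-|\Pi x-\Pi y|/|x-y|$, which is nonnegative. We claim it is at least $\frac12$ when $|x|\ge6R$. If $|x-y|\ge4R$, this follows from $|\Pi x-\Pi y|\le2R$. Otherwise the segment $[x,y]$ lies outside $B_{2R}$, where the derivative of $\Pi$ has norm at most $\frac12$.

So the left side of (6.3) is at least $4\delta\int_{6R}^\infty Vv^2dr\ge4\delta(N-C)$. Comparing the two bounds gives $N\le C$. $\square$

Let $\nu(\alpha,\varepsilon)$ be the number of positive radial solutions of (2.1) with $a=1$.

**Lemma 10.** *Let $(\alpha_0,\varepsilon_0)\in(0,3)\times[0,\infty)$. Suppose that $L$ has trivial radial kernel at every positive radial solution with these parameters. Then $\nu$ is finite and constant on a neighbourhood of $(\alpha_0,\varepsilon_0)$ in $(0,3)\times[0,\infty)$. The solutions there depend analytically on $\varepsilon$.*

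*Proof.* Radial solutions are the zeros in $H^1_{\rm rad}$ of
$$\Phi(\alpha,\varepsilon,u)=u+(1-\Delta)^{-1}\big(\varepsilon u^3-(I_\alpha*u^2)u\big).$$
The map $\alpha\mapsto I_\alpha\in L^1+L^\infty$ is continuous, and for any kernel $\kappa$,
$$\Big|\int(\kappa*(u_1u_2))u_3u_4\Big|\le C\|\kappa\|_{L^1+L^\infty}\prod_i\|u_i\|_{H^1}.$$
So $\Phi$ and $\partial_u\Phi$ are continuous. Also $\Phi$ is polynomial in $(\varepsilon,u)$.

At a solution, $\partial_u\Phi=(1-\Delta)^{-1}L$ is a compact perturbation of the identity. Under our hypothesis it is invertible. So each positive radial solution at $(\alpha_0,\varepsilon_0)$ lies on a locally unique branch, which is analytic in $\varepsilon$.

*The branches remain positive.* Let $u_j\to u>0$ in $H^1$ along a branch, with $\varepsilon_j\ge0$. Testing with the negative part $w=(u_j)_-$ gives
$$\|w\|_{H^1}^2\le\int V_jw^2\le\Big(\tfrac12+o(1)+C\|(V-\tfrac12)_+\|_{L^{3/2}(\{u_j<0\})}\Big)\|w\|_{H^1}^2.$$
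The bracket tends to $\frac12$, so $w=0$ for large $j$.

*Compactness.* Let $u_j$ be positive radial solutions with $(\alpha_j,\varepsilon_j)\to(\alpha_0,\varepsilon_0)$. By Lemma 9 and (2.2), they are bounded in $H^1$. A subsequence converges weakly in $H^1$, and strongly in $L^q$ for $2<q<6$, to a solution $u\ge0$.

By HLS and the first identity in (2.2), $\|u_j\|_{H^1}\to\|u\|_{H^1}$, so the convergence is strong. The same identity gives $\|u_j\|_{H^1}^2\le C\|u_j\|_{H^1}^4$, so $u\ne0$.

Thus the positive radial solutions at $(\alpha_0,\varepsilon_0)$ form a compact discrete set, which is finite. For nearby parameters, every positive radial solution lies on one of their branches. $\square$

By Corollary 8 and Lemma 10, $\nu$ is locally constant on the connected set $[1,3)\times[0,\infty)$. By [Li, MZ], $\nu(2,0)=1$. Hence

$$\nu(\alpha,\varepsilon)=1\qquad\text{for all }1\le\alpha<3,\ \varepsilon\ge0.\tag{6.4}$$

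Call this solution $Q_\varepsilon$. It is analytic in $\varepsilon\in[0,\infty)$, including at the endpoint, and $Q_0=Q$.

## 7. Proofs of the theorems

We need two facts about nonzero solutions of (1.1), valid for all $0<\alpha<3$. The Nehari identity, HLS and Young's inequality give
$$\lambda\|u\|_2^2+\|u\|_4^4\le D(|u|^2,|u|^2)\le C\|u\|_2^{4\alpha/3}\|u\|_4^{4-4\alpha/3}\le\|u\|_4^4+C'\|u\|_2^4.$$
This proves the first of the following, and the second is the Nehari identity rewritten:

$$\|u\|_2^2\ge c\lambda,\qquad4F(u)=\|\nabla u\|_2^2-\lambda\|u\|_2^2.\tag{7.1}$$

### Proof of Theorem 1

Parts (a) and (b) follow from Lemma 4, (6.4) and Corollary 8, with

$$u_\lambda(x)=\lambda^{\frac{2+\alpha}4}Q_\varepsilon(\sqrt\lambda\,x),\qquad\varepsilon=\lambda^{\alpha/2},\qquad\|u_\lambda\|_2^2=\lambda^{\frac{\alpha-1}2}\|Q_\varepsilon\|_2^2.\tag{7.2}$$

(c) By (7.2), the map $\lambda\mapsto u_\lambda$ is continuous. By (b) and the analytic implicit function theorem applied to (1.1), it is analytic.

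Let $L_\lambda$ be the operator in (b). Since $\varepsilon>0$, Proposition 7 shows that its form is strictly positive on nonzero radial functions orthogonal to $u_\lambda$. The derivative $z=\partial_\lambda u_\lambda$ satisfies $L_\lambda z=-u_\lambda$. Hence $z\ne0$, and
$$\langle L_\lambda z,z\rangle=-\langle u_\lambda,z\rangle=-\tfrac12\tfrac d{d\lambda}\|u_\lambda\|_2^2.$$
Strict positivity excludes $\langle u_\lambda,z\rangle=0$. So we can write $u_\lambda=cz+h$ with $h$ radial and $h\perp u_\lambda$. Then $\langle L_\lambda z,h\rangle=0$, and
$$0>\langle L_\lambda u_\lambda,u_\lambda\rangle=c^2\langle L_\lambda z,z\rangle+\langle L_\lambda h,h\rangle\ge c^2\langle L_\lambda z,z\rangle.$$
So the mass has positive derivative. By (7.2), $\|u_\lambda\|_2\to\rho_*$ as $\lambda\to0$. By (7.1), $\|u_\lambda\|_2\to\infty$ as $\lambda\to\infty$.

(d) The count of pairs follows from (a), (c) and the necessity of $\lambda>0$.

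For $\rho>\rho_*$, the infimum $m_\rho$ is attained [MMR, Theorems 2.7, 2.13]. If $w$ is a minimiser, then so is $|w|$. Hence $|w|$ is a translate of $u_{\lambda_\rho}$. Since $|w|>0$ and $\|\nabla w\|_2=\|\nabla|w|\|_2$, the phase of $w$ is constant.

For ground states we follow [MMR, Lemma 3.7]. Let $w\neq0$ solve (1.1) with $\lambda=\lambda_\rho$. The function $s\mapsto F_\lambda(sw)$, $s>0$, has its only maximum at $s=1$. So
$$F_\lambda(w)\ge F_\lambda\big(\rho w/\|w\|_2\big)\ge m_\rho+\tfrac\lambda2\rho^2=F_\lambda(u_\lambda).$$
Equality holds exactly when $w$ is a minimiser for $m_\rho$.

Analyticity of $\lambda_\rho$ and $m_\rho$ follows from (c). The formula for $dm_\rho/d\rho$ follows from $\frac d{d\lambda}F(u_\lambda)=-\frac\lambda2\frac d{d\lambda}\|u_\lambda\|_2^2$. $\square$

### Proof of Theorem 2

At $\varepsilon=0$ we have $L\,\partial_\varepsilon Q_\varepsilon=-Q^3$. By (2.5),
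$$\frac d{d\varepsilon}\Big|_{\varepsilon=0}\|Q_\varepsilon\|_2^2=\big\langle x\cdot\nabla Q+\tfrac{2+\alpha}2Q,\,Q^3\big\rangle=\Big(\frac{2+\alpha}2-\frac34\Big)B=\frac{1+2\alpha}4B.$$
With (7.2) and the analyticity of $Q_\varepsilon$, this gives the first assertion.

For $\alpha=1$ it reads $\rho^2-\rho_*^2=\frac34B\sqrt{\lambda_\rho}+O(\lambda_\rho)$, which gives the formula for $\lambda_\rho$. By (7.1) and (7.2), $m_\rho\to0$ as $\rho\downarrow\rho_*$. Integrating $dm_\rho/d(\rho^2)=-\lambda_\rho/2$ gives the formula for $m_\rho$. $\square$

### Proof of Theorem 3

*Small frequencies.* We use [FLZ, Theorems 1.2, 1.3] with $N=3$ and $p=2$. They state that for $0<\alpha<3$, equation (1.2) has a unique positive radial $H^1$ solution $Q$, and that the kernel of its linearisation is spanned by the $\partial_iQ$.

By Lemma 10, there is $\lambda_0>0$ such that for $\lambda\le\lambda_0$, equation (1.1) has exactly one positive radial solution $u_\lambda$. It has the form (7.2), with $Q_\varepsilon$ analytic at $\varepsilon=0$. It is a ground state, because a positive radial ground state exists [LM, Theorem 1.1].

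Since $\alpha<1$, the second identity in (2.2) gives $\|\nabla Q\|_2>\|Q\|_2$. After decreasing $\lambda_0$, (7.1) therefore gives $F(u_\lambda)>0$ on $(0,\lambda_0]$. By (7.2) we may also assume that $\|u_\lambda\|_2$ is strictly decreasing there. It tends to $\infty$ as $\lambda\to0$.

*Large frequencies.* We claim there is $\lambda_1$ such that every positive solution with $\lambda>\lambda_1$ has $F<0$. Let $u_j$ be positive radial solutions with $\lambda_j\to\infty$. Then $z_j=u_j/\sqrt{\lambda_j}$ solves (2.1) with $\varepsilon=1$ and $a=a_j=1/\lambda_j$.

By Lemma 9 and (2.2), the decreasing functions $n_j=z_j^2$ are bounded in $L^1\cap L^2$. Hence $n_j\le C\min(r^{-3},r^{-3/2})$. By Helly's theorem and dominated convergence, a subsequence converges to some $n$ almost everywhere and in $L^{6/(3+\alpha)}$.

Passing to the limit in (2.4) gives $I_\alpha*n\le1+n$ almost everywhere. By (2.2), HLS and Fatou's lemma,
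$$\limsup_j a_j\|\nabla z_j\|_2^2\le\int(I_\alpha*n-1-n)\,n\le0.$$
By (7.1), $\|z_j\|_2^2\ge c$. So along the subsequence, for large $j$,
$$4F(u_j)=\lambda_j^2\big(a_j\|\nabla z_j\|_2^2-\|z_j\|_2^2\big)<0.$$
This proves the claim.

*Conclusion.* By Lemma 9, positive solutions with $\lambda_0\le\lambda\le\lambda_1$ have bounded mass. So a positive solution with $F\ge0$ and sufficiently large mass has $\lambda<\lambda_0$. The branch $u_\lambda$, $\lambda<\lambda_0$, contains exactly one solution of each large mass. The solutions of types I and II are positive and radial, with positive energy, so both equal this one. $\square$
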